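\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\Nvert}{N_{\rm vert}}
\newcommand{\Ndisc}{N_{\rm disc}}
\newcommand{\Nlink}{N_{\rm link}}
\DeclareMathOperator{\cpdeg}{cpdeg}
\DeclareMathOperator{\nvol}{nvol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
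\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Sing}{Sing}

\title[Exact Formulas for the Critical Point Degree]{Exact Formulas for the Critical Point Degree of a Periodic Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 47A75, 81Q10, 52B20, 05C50}
\keywords{Bloch variety, critical point degree, mixed volume, toric vector bundle}

\begin{document}

\begin{abstract}
The critical point degree of a $\ZZ^d$-periodic graph counts the complex critical points on the Bloch variety of a general operator. Faust, Robinson, and Sottile bounded it from above for $d\le 3$. We attach to a connected graph an explicit sum of products of mixed volumes. This sum equals the critical point degree whenever $d\le2$, and whenever $d\ge4$ and the critical points are finite in number. For $d=3$ the two differ only by a contribution from the singular points of the Bloch variety. We also relate multiplicities of asymptotic critical points to distances in the graph. This sharpens the earlier bound for $d=2,3$, and makes it an equality when $d=2$ and the Newton polytope has no vertical faces.
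\end{abstract}

\maketitle

\section*{Introduction}

Floquet theory encodes the spectrum of a Schr\"odinger operator on a $\ZZ^d$-periodic graph $\Gamma$ in a hypersurface of $(\CC^\times)^d\times\CC$, its Bloch variety. The last coordinate $\lambda$ is the energy, and the ends of the spectral bands are among its critical values. The number of critical points of $\lambda$ for a general operator, counted with multiplicity, is the \emph{critical point degree} $\cpdeg(\Gamma)$. It has been used to verify the spectral edges conjecture for particular graphs~\cite{DKS,FS}, and it has been computed for special families~\cite{FS,FS25} and in examples~\cite{FRS,RST}.

Let $\calA$ be the support of the dispersion polynomial and $A$ its Newton polytope. Faust and Sottile~\cite{FS} proved that $\cpdeg(\Gamma)\le\nvol(A)$. Faust, Robinson, and Sottile~\cite[Thm.~3.6]{FRS} subtracted contributions from vertical faces and from disconnected initial graphs. For $d\le3$ they obtained
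\begin{equation}\label{Eq:FRS}
 \cpdeg(\Gamma)\ \le\ \nvol(A)-\iota\,(\Nvert+\Ndisc)\,,\qquad \iota:=[\ZZ^{d+1}:\ZZ\calA]\,.
\end{equation}
Their proof assumes that the critical point equations have finitely many solutions on the toric variety of $A$, in which case we call $\Gamma$ \emph{proper}. They give a graph for which~\eqref{Eq:FRS} is strict, and leave open how the missing multiplicities depend on the graph~\cite[Ex.~5.6]{FRS}.

We replace this bound by a formula. Definition~\ref{D:Delta} gives an integer $\Delta(\Gamma)$, a sum of nonnegative terms indexed by pairs of sets of vertices. Each term is a product of two mixed volumes read off from the edges of $\Gamma$. Write $\Sing$ for the set of singular points of the Bloch variety of a general operator.\medskip

\noindent{\bf Theorem~\ref{Th:main}.}
{\it Let $\Gamma$ be connected. If $d\le2$, then $\cpdeg(\Gamma)=\Delta(\Gamma)$. If $d\ge3$, suppose that a general operator has finitely many critical points. Then $\cpdeg(\Gamma)=\Delta(\Gamma)$ for $d\ge4$, while for $d=3$,}
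\[
  2\,\#\Sing\ \le\ \cpdeg(\Gamma)-\Delta(\Gamma)\ \le\ \sum_{p\in\Sing}\mult(p)\,.
\]

Thus for $d=3$ we have $\cpdeg(\Gamma)=\Delta(\Gamma)+2\,\#\Sing$ when each singular point is a critical point of the least possible multiplicity, two. We do not obtain a combinatorial formula for $\#\Sing$. Example~\ref{Ex:triangle} indicates why that is a problem of a different kind.

Our second result has the shape of~\eqref{Eq:FRS}. Definition~\ref{D:link} gives a number $\Nlink$ in which each crossing of two factors of an initial form is weighted by the cost of a round trip between the corresponding parts of the graph.\medskip

\noindent{\bf Theorem~\ref{Th:link}.}
{\it Let $\Gamma$ be connected. If $d\le3$ and $\Gamma$ is proper, then $\Nlink\ge\iota\Ndisc$ and
\[
  \cpdeg(\Gamma)\ \le\ \nvol(A)-\iota\Nvert-\Nlink\,.
\]
If $d\le2$ and $A$ has no vertical faces, then $\cpdeg(\Gamma)=\nvol(A)-\Nlink$.}\medskip

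This explains the example in~\cite{FRS}. For the slab $\ZZ^2\times\{1,\dots,n\}$ it gives the value $(8n^3+4n)/3$, where~\eqref{Eq:FRS} gives $4n^3-2n^2+2n$.

To prove Theorem~\ref{Th:main} we pass from the determinant of the characteristic matrix $M$ to the bilinear form $x^TMy$, a form of the Cayley trick~\cite{GKZ}. We then sort critical points by the supports of the eigenvectors $x$ and $y$. Alon, Berkolaiko, and Goresky~\cite{ABG} used supports of eigenvectors in this way to classify the smooth real critical points for maximal abelian covers. For each pair of supports we meet a system of the kind studied by Esterov~\cite{Es} and by Kaveh, Khovanskii, and Spink~\cite{KKS}; see also~\cite{Ch}. The mixed volume and the vector bundle in Section~\ref{S:faces} are taken from~\cite{KKS}. That root count is for independent coefficients, whereas each edge weight occurs twice in $M$. The main point of our proof is that this repetition costs no solutions.

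Section~\ref{S:background} compares critical points with their lifts to eigenvectors. Section~\ref{S:faces} treats the repeated coefficients, and Section~\ref{S:degree} proves Theorem~\ref{Th:main}. Section~\ref{S:blocks} proves Theorem~\ref{Th:link} and closes with examples.

\section{Critical Points and Eigenvectors}\label{S:background}

Throughout, $\Gamma$ is a connected simple graph with a free cocompact action of $\ZZ^d$, and $W$ is a set of representatives for the orbits of vertices. See~\cite[Sect.~1]{FRS} for background.

\subsection{The characteristic matrix}
Let $H(z)$ be the Floquet matrix of an operator on $\Gamma$. The entry of $M=\lambda\,\mathrm{Id}-H(z)$ in row $u$ and column $v$ has a term $ez^\alpha$ for each edge $u\sim\alpha+v$ of weight $e$. A diagonal entry has the further terms $\lambda$ and $V_u$, where we have reversed the sign of the potential. We replace the term $\lambda$ in row $u$ by $m_u\lambda$, with a new parameter $m_u$, the \emph{mass}. This does not change the general operator, as scaling row and column $u$ by $m_u^{-1/2}$ removes it.

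Set $\Phi:=\det M$ and $\partial_i:=z_i\,\partial/\partial z_i$. The \emph{critical points} are the solutions in $(\CC^\times)^d\times\CC$ of
\begin{equation}\label{Eq:CPE}
  \Phi\ =\ \partial_1\Phi\ =\ \dotsb\ =\ \partial_d\Phi\ =\ 0\,,
\end{equation}
and $\mult(p)$ is the multiplicity of an isolated solution $p$. A point is \emph{singular} if $\Phi$ and $d\Phi$ vanish there. An isolated critical point that is singular has multiplicity at least two.

An \emph{arc} is a term of an entry of $M$. There are mass, potential, and edge arcs. An arc $b$ in row $u$ and column $v$ has the form $c_bz^\alpha\lambda^{j_b}$ with $c_b$ a parameter. Define
\[
  a_b:=(\bfe_u,\bfe_v,\alpha)\in\ZZ^W\times\ZZ^W\times\ZZ^d\,,\qquad \hat a_b:=(a_b,j_b)\,,\qquad a_u:=(\bfe_u,\bfe_u,0)\,.
\]
The sum of the row coordinates is a linear form $\deg$ with $\deg a_b=1$. An edge arc $b$ shares its parameter with exactly one other arc, its \emph{reverse} $\bar b$, and
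\begin{equation}\label{Eq:reverse}
   a_b+a_{\bar b}\ =\ a_u+a_v\,.
\end{equation}
No other parameters are repeated. With $t=(x,y,z)$ and $\phi_b:=c_bt^{a_b}\lambda^{j_b}$, we have
\[
   f\ :=\ x^TM(z,\lambda)\,y\ =\ \sum_b\phi_b\,.
\]
For a set $S$ of arcs, put $f_S:=\sum_{b\in S}\phi_b$. A point of the torus is a singular zero of $f_S$ exactly when $\sum_{b\in S}\phi_b\hat a_b=0$.

For $I,J\subset W$, let $F(I,J)$ be the set of arcs with row in $I$ and column in $J$. A \emph{matching} of $I\times J$ is a subset of $F(I,J)$ with one arc in each row of $I$ and one in each column of $J$. Let $N(J)$ consist of $J$ and its neighbors in $\Gamma/\ZZ^d$. As $\Gamma$ is connected, $|N(J)|>|J|$ for $\emptyset\ne J\ne W$.

We take the parameters to be \emph{general}, by which we mean algebraically independent over $\QQ$. Let $\Bbbk_S\subset\CC$ be the algebraic closure of the field generated by the parameters of the arcs in $S$. We use the following standard facts without further mention. An isolated solution of a polynomial system is algebraic over its coefficients. Any assignment of values to the parameters extends to a derivation of $\CC$, and a derivation that kills a subfield kills its algebraic closure. Any two general choices of parameters are conjugate under an automorphism of $\CC$, so they have the same algebraic properties. Finally, translating $\lambda$ by a rational number preserves generality.

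\subsection{Lifts}
Let $Z\subset\PP^W\times\PP^W\times(\CC^\times)^d\times\CC$ be the scheme defined by
\[
   My=0\,,\qquad x^TM=0\,,\qquad x^T(\partial_iM)y=0\quad(i=1,\dots,d)\,.
\]
In an affine chart it is defined by $f$ and its derivatives in all coordinates except $\lambda$, which is a square system. Points of $Z$ are \emph{lifts}. A lift is \emph{regular} if $\partial f/\partial\lambda=\sum m_vx_vy_v\neq0$. Let $\mult_Z(p)$ be the sum of the multiplicities of the isolated points of $Z$ above $p=(z,\lambda)$.

\begin{Lemma}\label{L:lift}
Let $p$ be a point of the Bloch variety.
\begin{enumerate}
\item[$(i)$] If $M(p)$ has corank one, then near $p$ the scheme $Z$ projects isomorphically onto the scheme~\eqref{Eq:CPE}. A lift of $p$ is regular if and only if $p$ is not singular.
\item[$(ii)$] If $M(p)$ has corank at least two, then $p$ is singular. It has a lift if $d\le2$, and it is not an isolated critical point if $d\ge4$.
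\item[$(iii)$] Let $p$ in $(ii)$ be an isolated critical point. If $d\le2$ and $p$ has finitely many lifts, then $\mult(p)=\mult_Z(p)$. If $d=3$, then $\mult(p)\ge\mult_Z(p)+2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $(i)$, holomorphic row and column operations bring $M$ to $\mathrm{diag}(\varphi,1,\dots,1)$, where $\varphi$ is a unit times $\Phi$. The corresponding change of $x$ and $y$ preserves the fibers of $\lambda$, and hence the definition of $Z$. In the chart $x_1=y_1=1$ we get $f=\varphi+\sum_{i>1}x_iy_i$, and $(i)$ follows.

In $(ii)$ all cofactors vanish, so $d\Phi=0$. The lifts of $p$ are the solutions to $d$ bilinear equations on a product of projective spaces of positive dimension, and these exist if $d\le2$. Matrices of corank at least two have codimension four, so $p$ lies on a set of singular points of dimension at least $d-3$.

For $(iii)$, consider $M_B=M+B_0+\sum z_iB_i$ for constant matrices $B_i$. The pairs consisting of $B$ and a lift for $M_B$ form an affine bundle over $\PP^W\times\PP^W\times(\CC^\times)^d\times\CC$. It is irreducible and has the same dimension as the space of all $B$. The corank exceeds one only on a proper closed subset of it. So for general $B$ all lifts have corank one, and $(i)$, which holds for any holomorphic matrix, applies to them. Take $B$ small and general, and use conservation of number near $p$ and near its lifts. If $d\le2$, then $M_B$ has corank at most one everywhere, which gives the equality. If $d=3$, then $p$ is an isolated intersection with a variety of complementary dimension, and such an intersection persists. Hence $M_B$ has corank at least two at some point near $p$, and that point contributes at least two more.
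\end{proof}

\subsection{Nondegenerate systems}
Let $g_1,\dots,g_h$ be Laurent polynomials on a torus of dimension $k$, supported in lattice polytopes $R_1,\dots,R_h$. For a linear form $w$, let $g_i^w$ be the part of $g_i$ on the face of $R_i$ where $w$ is least. The system is \emph{nondegenerate} if for every $w$, including $0$, the $g_i^w$ have independent differentials at each of their common zeros in the torus. The polytopes are \emph{independent} if the sum of any $s$ of them has dimension at least $s$. We normalize mixed volume by $\MV(R,\dots,R)=\nvol(R)$, with value $1$ in dimension zero.

\begin{Proposition}[Bernstein~\cite{Be}, Khovanskii~\cite{Kh}]\label{P:BK}
A nondegenerate system has a solution if and only if its polytopes are independent. Its solutions then form a smooth variety of dimension $k-h$. If $h=k$, there are $\MV(R_1,\dots,R_h)$ of them.
\end{Proposition}

Indeed, on a suitable smooth toric variety the solution set is transverse to all orbits, and it represents the product of the classes of the $R_i$.

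\section{Faces of the Bilinear Form}\label{S:faces}

A \emph{face} of $f$ is a nonempty set of arcs $\{b\mid \ell(a_b)=0\}$, where $\ell$ is a linear form that is nonnegative on all $a_b$. Each nonempty $F(I,J)$ is a face.

\subsection{Lone arcs}
An arc of a set $S$ is \emph{alone} in $S$ if no other arc of $S$ has the same parameter.

\begin{Lemma}\label{L:alone}
Let $F$ be a face, and let $S$ consist of the arcs of $F$ on which some linear form in $\hat a_b$ is least. Then some arc is alone in $S$.
\end{Lemma}

\begin{proof}
If not, $S$ contains an edge arc and its reverse. By~\eqref{Eq:reverse}, the potential arcs at its two ends lie in $F$, and then in $S$. But a potential arc is always alone.
\end{proof}

\begin{Lemma}\label{L:Bertini}
Let $g_1,\dots,g_h$ be Laurent polynomials whose coefficients are parameters, one of which occurs exactly once among them. At a common zero in the torus there is no relation $\sum\beta_i\,dg_i=0$ with every $\beta_i\ne0$.
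\end{Lemma}

\begin{proof}
Let $c\,t^a$ be the term with that parameter, say in $g_1$. Let $D$ be a derivation with $Dc=1$ that kills the other parameters. A relation at the zero $t$ would give
\[
 0\ =\ \sum\beta_iD(g_i(t))\ =\ \beta_1t^a+\sum\beta_i\,dg_i(Dt)\ =\ \beta_1t^a\,.\qedhere
\]
\end{proof}

For $J\neq\emptyset$, let $\Sigma_J$ be the system $(My)_u=0$, $u\in N(J)$, on the torus of those $(y,z,\lambda)$ where $y\in\PP^W$ has support $J$ and $\lambda\ne0$. Let $\Sigma_J^T$ be the same system for $M^T$. In a union of two such systems, the eigenvectors are separate unknowns and $(z,\lambda)$ is shared.

\begin{Corollary}\label{C:kernel}
The systems $\Sigma_J$ and $\Sigma_J^T$ are nondegenerate. If $F(I,J)=\emptyset$, then so are $\Sigma_I^T\cup\Sigma_J$ and $\Sigma_I\cup\Sigma_J$.
\end{Corollary}

\begin{proof}
Suppose that a relation among the differentials of initial forms involves a nonempty set $K$ of rows of, say, $\Sigma_J$. After assigning suitable weights to the rows, the arcs of these initial forms are those on which a linear form is least on $F(K,J)$. One of them is alone. If $F(I,J)=\emptyset$, the two systems in each union have no parameter in common. In all cases we contradict Lemma~\ref{L:Bertini}.
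\end{proof}

\subsection{Critical points along a face}
Let $F$ be a face. Let $U_F$ be the complex span of the $a_b$ for $b\in F$, and $r$ its dimension. The integer vectors of degree zero in $U_F$ form a lattice $\Lambda_F$ of rank $r-1$. Let $T_F$ be the torus with character lattice $\Lambda_F$. After division by a monomial,
\begin{equation}\label{Eq:ZF}
   \sum_{b\in F}\phi_b\,a_b\ =\ 0
\end{equation}
is a system of $r$ equations on $T_F\times\CC$. It says that $f_F$ and its derivatives along $T_F$ vanish. Write $Z_F$ for the scheme it defines. Lemmas~\ref{L:alone} and~\ref{L:Bertini}, applied to the arcs of $F$ with $j_b=0$ and then to all of $F$, show that
\begin{equation}\label{Eq:regular}
   \lambda\neq0\quad\text{and}\quad \partial f_F/\partial\lambda\ne0\qquad\text{on }Z_F\,.
\end{equation}

\begin{Definition}\label{D:delta}
For $0\le i\le r$, let $P_i$ be the convex hull of the sums $\hat a_{b_1}+\dots+\hat a_{b_i}$, where $b_1,\dots,b_i\in F$ and $a_{b_1},\dots,a_{b_i}$ are linearly independent. Set
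\[
   \delta(F)\ :=\ \MV(P_1-P_0,\,P_2-P_1,\,\dots,\,P_r-P_{r-1})\,.
\]
The differences are formal and are expanded by multilinearity. Volume is measured in the lattice $\Lambda_F\oplus\ZZ$, to which each $P_i$ is parallel.
\end{Definition}

\begin{Example}
Let $\Gamma$ be the path $\ZZ$ and $F$ the set of all four arcs. In the coordinates $(\alpha,j)$, the triangle $P_1$ has vertices $(\pm1,0)$ and $(0,1)$, and $P_2=[-1,1]\times[0,1]$. Thus $\delta(F)=4-2=2$, which counts the critical points above $z=\pm1$.
\end{Example}

The next lemma concerns the arcs nearest to a face. These may all occur in reverse pairs, so that Lemma~\ref{L:Bertini} does not apply to them.

\begin{Lemma}\label{L:second}
Let $\ell$ be a linear form with $\ell(a_b)\in\{0\}\cup[1,\infty)$ for all arcs $b$. Suppose that $G=\{b\mid\ell(a_b)=0\}$ and $S=\{b\mid \ell(a_b)=1\}$ are nonempty and that $Z_G$ is finite. If $t$ has nonzero coordinates and $(t,\lambda)$ lies over $Z_G$, then $\theta:=\sum_{b\in S}\phi_ba_b\notin U_G$.
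\end{Lemma}

\begin{proof}
Suppose that $\theta\in U_G$. Then $\deg\theta=\sum_S\phi_b=\ell(\theta)=0$, so $\theta\in\Lambda_G\otimes\CC$. Applying a derivation $D$ with $D\lambda=0$ to $\sum_S\phi_b=0$ gives
\begin{equation}\label{Eq:D}
   \sum_{b\in S}\phi_b\,\frac{Dc_b}{c_b}\ +\ \Bigl\langle\theta,\frac{Dt}{t}\Bigr\rangle\ =\ 0\,.
\end{equation}
As $Z_G$ is finite, $\lambda$ and all $t^a$ with $a\in\Lambda_G$ lie in $\Bbbk_G$. So if $D$ kills $\Bbbk_G$, then $D\lambda=0$ and the second term of~\eqref{Eq:D} vanishes.

Differentiate with respect to each parameter that does not occur in $G$. We find that $S$ has only edge arcs, and that for $b\in S$ either $\bar b\in G$, or else $\bar b\in S$ and $\phi_{\bar b}=-\phi_b$. In particular, each $\ell(a_v)$ is zero or exceeds $1$. If $b\in S$ has ends $u$ and $v$, then $\ell(a_u)+\ell(a_v)\in\{1,2\}$ by~\eqref{Eq:reverse}. Hence these two numbers are $0$ and $2$, and $\bar b\in S$.

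Fix an end $u$ of an arc of $S$ with $\ell(a_u)=2$. The set $R$ of arcs of $S$ in row $u$ is nonempty. We claim that $\sum_{b\in R}\phi_b$, which is the coordinate of $\theta$ in row $u$, vanishes. This is clear if $G$ has no arc in row $u$. Otherwise, the arcs of $G$ in row $u$ are edge arcs whose reverses have $\ell\ge2$, so their parameters occur nowhere else in $G\cup S$. Let $Dc=c$ for these parameters and $Dc=0$ for all others, and let $\gamma$ be one of them. Multiply $x_u$ by $\gamma$ to obtain $t'$. Then $(t',\lambda)$ solves the system~\eqref{Eq:ZF} for $G$ with the coefficients in row $u$ divided by $\gamma$. That system has finitely many solutions, and $D$ kills its coefficients. Thus $D\lambda=0$ and $D(t'^a)=0$ for $a\in\Lambda_G$. This says that $-\langle a,Dt/t\rangle$ is the coordinate of $a$ in row $u$, and~\eqref{Eq:D} proves the claim.

For $b\in R$ in column $v$ we have $(\phi_b/c_b)^2=-\phi_b\phi_{\bar b}/c_b^2=-t^{a_u}t^{a_v}$. The potential arcs of these columns lie in $G$, so the ratios of the numbers $\phi_b/c_b$ lie in $\Bbbk_G$. The claim is therefore a nontrivial linear relation over $\Bbbk_G$ among the $c_b$ for $b\in R$. These are distinct parameters that do not occur in $G$, a contradiction.
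\end{proof}

\begin{Theorem}\label{Th:face}
For every face $F$, the scheme $Z_F$ is finite of length $\delta(F)$.
\end{Theorem}

\begin{proof}
We use induction on $|F|$. By~\eqref{Eq:regular}, $Z_F$ lies in $T_F\times\CC^\times$. Let $X$ be a smooth projective toric variety for this torus whose fan refines the arrangement of hyperplanes $w(\hat a_b-\hat a_{b'})=0$, for $b,b'\in F$. Fix $b_0\in F$ and let $\chi_b$ be the character $\hat a_b-\hat a_{b_0}$. As in~\cite{KKS}, let $\calQ\subset U_F\otimes\CC(X)$ be the $\mathcal O_X$-module generated by the $\chi_ba_b$.

Given a maximal cone, order $F$ so that $w(\hat a_b)$ is nondecreasing for $w$ in that cone. Let $b_1,\dots,b_r$ be the arcs for which $a_b$ is not in the span of its predecessors. On the chart of the cone, $\chi_b/\chi_{b'}$ is regular when $b'$ precedes $b$, so $\calQ$ is free with basis $\chi_{b_i}a_{b_i}$. By the greedy algorithm, $\hat a_{b_1}+\dots+\hat a_{b_i}$ is the vertex of $P_i$ that minimizes $w$. Hence $\calQ$ has the same weights at all fixed points as the sum of the line bundles $\mathcal O(P_i)\otimes\mathcal O(P_{i-1})^{-1}$. The localization formula gives $\int_Xc_r(\calQ)=\delta(F)$.

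The section $s=\sum c_b\chi_ba_b$ of $\calQ$ defines $Z_F$ on the torus. It suffices to show that $s$ has no zero on the boundary, for then its zero scheme is both projective and affine, hence finite. A boundary point is the limit of a point $(t,\lambda)$ of the torus under a one-parameter subgroup $w\ne0$. Let $S_1,S_2,\dots$ be the level sets of $w(\hat a_b)$ on $F$, in increasing order. In the basis above, the vanishing of $s$ at the limit reads
\[
   \sum_{b\in S_i}\phi_ba_b\ \in\ \mathrm{span}\{a_b\mid b\in S_1\cup\dots\cup S_{i-1}\}\qquad\text{for all }i\,.
\]
Extend $w$ to a linear form $\ell(a)+\nu j$ that vanishes on $S_1$. If $\nu\ne0$, the condition for $i=1$ gives $\sum_{S_1}\phi_b\hat a_b=0$, contrary to Lemmas~\ref{L:alone} and~\ref{L:Bertini}. If $\nu=0$, then $S_2\neq\emptyset$. Scale $\ell$ to be $1$ on $S_2$, and add a large multiple of a form defining $F$. Then $S_1$ is a smaller face, so $Z_{S_1}$ is finite, and the conditions for $i=1,2$ contradict Lemma~\ref{L:second}.
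\end{proof}

\section{The Critical Point Degree}\label{S:degree}

\subsection{Counting lifts}
Let $I,J\subset W$ with $F:=F(I,J)\ne\emptyset$. The points $(x,y,z)$ of $\PP^W\times\PP^W\times(\CC^\times)^d$ where $x$ has support $I$ and $y$ has support $J$ form a torus $T_{I,J}$. Its character lattice $\Lambda_{I,J}$ consists of the vectors in $\ZZ^I\times\ZZ^J\times\ZZ^d$ whose row coordinates and whose column coordinates each sum to zero. Set
\[
  I':=N(J)\smallsetminus I\,,\quad J':=N(I)\smallsetminus J\,,\quad
  I'':=W\smallsetminus(I\cup I')\,,\quad J'':=W\smallsetminus(J\cup J')\,.
\]
Let $h:=|I'|+|J'|$ and let $k$ be the rank of $\Lambda_{I,J}/\Lambda_F$. Consider the $h$ sets of arcs $F(\{u\},J)$ for $u\in I'$ and $F(I,\{v\})$ for $v\in J'$. For each, the convex hull of its vectors $a_b$ is parallel to $\Lambda_{I,J}$. Translating and projecting these gives polytopes $R_1,\dots,R_h$ for the lattice $\Lambda_{I,J}/\Lambda_F$.

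\begin{Definition}\label{D:Delta}
The pair $(I,J)$ is \emph{rigid} if $F(I,J)\ne\emptyset$, $h=k$, and $I''\times J''$ has a matching. (The last condition holds if $I''=J''=\emptyset$.) Define
\[
   \Delta(\Gamma)\ :=\ \sum_{(I,J)\text{ rigid}}\delta\bigl(F(I,J)\bigr)\cdot\MV(R_1,\dots,R_h)\,.
\]
\end{Definition}

\begin{Theorem}\label{Th:lifts}
For every $d$, there are $\Delta(\Gamma)$ isolated regular lifts, counted with multiplicity. The term indexed by $(I,J)$ counts those with supports $I$ and $J$.
\end{Theorem}

\begin{proof}
Consider lifts with supports $I$ and $J$. If $F=F(I,J)$ is empty, then $I\cap J=\emptyset$ and they are not regular. So let $F\ne\emptyset$. A point of $T_{I,J}\times\CC$ is a lift if and only if it lies over $Z_F$ and satisfies the $h$ equations
\begin{equation}\label{Eq:normal}
   (My)_u=0\quad(u\in I')\,,\qquad (x^TM)_v=0\quad(v\in J')\,.
\end{equation}
Such a lift is regular by~\eqref{Eq:regular}. Fix a point of the finite scheme $Z_F$. The fiber $\Theta$ above it is a translate of a torus of dimension $k$.

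\emph{Step 1. The system~\eqref{Eq:normal} on $\Theta$ is nondegenerate for $R_1,\dots,R_h$.}
Suppose that the differentials of its initial forms for $w$ satisfy a relation at a common zero. Let $I_1\subset I'$ and $J_1\subset J'$ index the nonzero multipliers. Use these multipliers as coordinates $x_u$ and $y_v$, and set the remaining zero coordinates to $1$. This gives a point $t$ with nonzero coordinates. Let $S$ consist of the arcs in the initial forms indexed by $I_1$ and $J_1$, and let $\theta=\sum_S\phi_ba_b$. The vanishing of the initial forms gives $\theta\in\Lambda_{I,J}\otimes\CC$, and the relation gives $\theta\in\Lambda_F\otimes\CC$.

Extend $w$ to a linear form $\ell_0$ that vanishes on $F$, scaled so that $|\ell_0(a_b)|<1/4$ for all arcs. To obtain $\ell$, add a multiple of the coordinate of each row outside $I$ and of each column outside $J$. For $I_1$ and $J_1$ choose the multiples, which exceed $3/4$, so that $\ell=1$ on $S$. For the others use the multiple $2$. Then $\ell=0$ on $F$ and $\ell>1$ off $F\cup S$. This contradicts Lemma~\ref{L:second}.

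By Proposition~\ref{P:BK}, $\Theta$ contains no lifts if $h>k$, and no isolated lifts if $h<k$. Assume that $h=k$. Then~\eqref{Eq:normal} has $\MV(R_1,\dots,R_h)$ solutions on $\Theta$, all simple. Fix one.

\emph{Step 2. If $I''\times J''$ has no matching, this lift is not isolated.}
By Hall's theorem, after transposing if necessary, the arcs in some set of rows $K\subset I''$ meet fewer than $|K|$ columns of $J''$. Move along $\Theta$ and let the $x_u$ for $u\in K$ vary. No arc joins a row of $K$ to a column of $J$. So the only conditions for a lift are~\eqref{Eq:normal} and $(x^TM)_v=0$ for those columns of $J''$. These are fewer than $k+|K|$ equations in $k+|K|$ unknowns.

\emph{Step 3. Otherwise, its multiplicity is that of its image in $Z_F$.}
We first show that the submatrix $M''$ on $I''\times J''$ is invertible at the lift. The sets $I''$ and $J''$ are disjoint from $I\cup J$. So $(z,\lambda)$, which comes from an isolated solution of~\eqref{Eq:ZF} and~\eqref{Eq:normal}, is algebraic over the parameters that do not occur in $M''$. It thus suffices that $\det M''$ be a nonzero polynomial in its own parameters. A matching is a disjoint union of directed paths and cycles on $W$. Replace the cycles by potential arcs, and set all parameters not in this new matching to zero. Each path then gives a triangular block with nonzero diagonal, so $\det M''\ne0$.

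Now split $T_{I,J}\simeq T_F\times\Theta$, with coordinates $\xi$ and $\vartheta$. Let $n'$ be the coordinates of $x,y$ indexed by $I',J'$, and $n''$ those indexed by $I'',J''$. After division by a monomial,
\[
    f\ =\ f_F(\xi,\lambda)+n'\cdot g(\xi,\vartheta,\lambda)+q\,,
\]
where $g$ is the system~\eqref{Eq:normal} and $q$ is quadratic in $(n',n'')$. At the lift, the Hessian of $f$ in $(\vartheta,n',n'')$ is
\[
  \begin{pmatrix}0&(\partial g/\partial\vartheta)^T&0\\ \partial g/\partial\vartheta&*&*\\0&*&Q\end{pmatrix},
\]
where $Q$ is a nonzero multiple of the Hessian of the bilinear form of $M''$. This matrix is invertible. So the derivatives of $f$ in these variables locally define a smooth variety of dimension $\dim T_F+1$. It contains, and hence equals, $\{n'=n''=g=0\}$. This projects isomorphically to the $(\xi,\lambda)$-space, and on it the remaining equations of $Z$ are those of $Z_F$.

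Theorem~\ref{Th:face} completes the proof.
\end{proof}

\begin{Example}
For the hexagonal lattice, $W=\{u,v\}$. If $I=J=\{u\}$, then $F$ consists of a mass arc and a potential arc, so $\delta(F)=1$. Here $h=k=2$, and $R_1=-R_2$ is a unit triangle, so $\MV(R_1,R_2)=2$. The same holds for $v$. The pair $(W,W)$ counts the eight critical points above $z=(\pm1,\pm1)$, and we recover the known value $12=2+2+8$.
\end{Example}

\subsection{The main theorem}
Two lemmas connect this count to the critical points.

\begin{Lemma}\label{L:irregular}
If some lift is not regular, then $d\ge3$ and $M$ has corank at least two at some point.
\end{Lemma}

\begin{proof}
The supports of that lift satisfy $F(I,J)=\emptyset$. After translating $\lambda$, it solves $\Sigma_I^T\cup\Sigma_J$. This system is nondegenerate by Corollary~\ref{C:kernel}, and it has at least $|I|+|J|+2$ equations in $|I|+|J|+d-1$ unknowns. Thus $d\ge3$ and its polytopes are independent.

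The system $\Sigma_I$ is obtained from $\Sigma_I^T$ by inverting $z$. If we also invert the coordinates of its eigenvector, each of its polytopes is obtained from one for $\Sigma^T_I$ by negating all exponents but that of $\lambda$. This preserves the linear space parallel to the polytope, since a mass arc is always accompanied by a potential arc. So the polytopes of the nondegenerate system $\Sigma_I\cup\Sigma_J$ are also independent. A solution gives two kernel vectors with disjoint supports.
\end{proof}

\begin{Lemma}\label{L:finite}
If $d\le2$, then $Z$ is finite.
\end{Lemma}

\begin{proof}
First note the value of $k$ when $I=J$. Suppose that the subgraph of $\Gamma/\ZZ^d$ induced on $J$ has $s$ components, and that the displacements of its cycles span a subgroup of $\ZZ^d$ of rank $\rho$. The linear forms on $\RR^J\times\RR^J\times\RR^d$ that vanish on $F(J,J)$ form a space of dimension $s+d-\rho$. Hence $k=s-1+d-\rho$. In particular, $k=0$ for the pair $(W,W)$.

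All lifts are regular, by Lemma~\ref{L:irregular}. So the lifts of a given point $(z,\lambda)$ form a projective variety that misses an ample divisor, and they are finite in number. Suppose that $Z$ is infinite. By Step~1 above, it contains an irreducible curve $C$ with supports $I,J$ such that $k>h$. On $C$, $\lambda$ is a nonzero constant and $z$ is not constant. By symmetry, we may assume that $J\neq W$.

The solutions of $\Sigma_J$ have dimension $d-|N(J)\smallsetminus J|$. Therefore $d=2$, $N(J)=J\cup\{u\}$ for some $u$, and $C$ dominates a component of the solution curve. Choose a point of $C$ for which $y,z,\lambda$ are defined over $\Bbbk:=\Bbbk_{F(W,J)}$. After scaling $x$, the equations for a lift give $\sum_{v\in N(J)}x_v\,d(My)_v=d\lambda$ on the torus of $\Sigma_J$. These differentials are independent, so $x_v\in\Bbbk$ for $v\in N(J)$.

Let $K=W\smallsetminus N(J)$. The potentials on $K$ are algebraically independent over $\Bbbk$, so $M_{K,K}$ is invertible at our point, and $x_K^T=-x_uM_{u,K}M_{K,K}^{-1}$. If $x_u\neq0$, the equation $(x^TM)_u=0$ would make $V_u$ algebraic over the other parameters. Hence $x_u=0$, $x_K=0$, and $I\subset J$. Then $I\neq W$, and by symmetry $I=J$.

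Now $h=2$, so $k>h$ reads $s\ge2+\rho$. Rescale $y$ separately on each component of $J$, subject to the single equation in row $u$. Over each of infinitely many $z$, this gives a family of solutions to $\Sigma_J$ of dimension at least $s-2$. Thus $s=2$ and $\rho=0$. The determinants of the two diagonal blocks of $M_{J,J}$ are then polynomials in $\lambda$ alone, with a common root. This is impossible, because they have disjoint parameters.
\end{proof}

\begin{Theorem}\label{Th:main}
Let $\Gamma$ be a connected $\ZZ^d$-periodic graph, and consider a general operator.
\begin{enumerate}
\item[$(i)$] If $d\le2$, there are finitely many critical points, and $\cpdeg(\Gamma)=\Delta(\Gamma)$.
\item[$(ii)$] If $d\ge4$ and there are finitely many critical points, then $\cpdeg(\Gamma)=\Delta(\Gamma)$.
\item[$(iii)$] If $d=3$ and there are finitely many critical points, then
\[
  2\,\#\Sing\ \le\ \cpdeg(\Gamma)-\Delta(\Gamma)\ \le\ \sum_{p\in\Sing}\mult(p)\,.
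\]
\end{enumerate}
Moreover, for every $d$, no operator on $\Gamma$ has more than $\Delta(\Gamma)$ isolated critical points that are not singular, counted with multiplicity.
\end{Theorem}

\begin{proof}
For $(i)$, $Z$ is finite and all lifts are regular, so $Z$ has length $\Delta(\Gamma)$ by Theorem~\ref{Th:lifts}. By Lemma~\ref{L:lift}, every critical point $p$ has a lift, and $\mult(p)=\mult_Z(p)$.

For $(ii)$, the corank is at most one everywhere, by Lemma~\ref{L:lift}$(ii)$. So all lifts are regular by Lemma~\ref{L:irregular}, and Lemma~\ref{L:lift}$(i)$ applies at every critical point.

For $(iii)$, apply Lemma~\ref{L:lift} at each critical point $p$. The contribution of the lifts of $p$ to $\Delta(\Gamma)$ is $\mult(p)$ if $p$ is not singular. It lies between $0$ and $\mult(p)-2$ if $p$ is singular.

Finally, isolated critical points that are not singular persist, with their total multiplicity, under a small perturbation to general parameters. There they have isolated regular lifts.
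\end{proof}

\section{Distances Between Blocks}\label{S:blocks}

Let $X$ now be the normal projective toric variety of $A$, with an orbit $O_E$ for each face $E$ of $A$. The orbits of $A$ and of its base form $(\CC^\times)^d\times\CC$. Solutions of~\eqref{Eq:CPE} on the other orbits are \emph{asymptotic critical points}. When $\Gamma$ is proper, $\cpdeg(\Gamma)$ is $\nvol(A)$ minus the sum of their multiplicities.

A proper face is \emph{vertical} if it is parallel to the $\lambda$-axis. We take $\Nvert$ to be the sum over points in vertical orbits given in~\cite[Def.~4.3]{FRS}. The variety $X$ is finite of degree $\iota$ over the toric variety used there. By~\cite[Thm.~3.14]{FRS} and the projection formula, vertical orbits contribute at least $\iota\Nvert$ when $\Gamma$ is proper.

A vector $\eta=(\eta',\nu)\in\ZZ^{d+1}$ \emph{exposes} the face of $A$ on which it is least. A face $E$ is \emph{upper} if it is exposed by some $\eta$ with $\nu<0$. The vector fields $\partial_1,\dots,\partial_d$ then span the tangent spaces of $O_E$. So the asymptotic critical points on $O_E$ are the singular zeros of the initial form $\mathrm{in}_\eta\Phi$.

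\subsection{Blocks}
Let $\eta$ expose an upper face $E$. Give the arc $c_bz^\alpha\lambda^j$ the weight $\eta\cdot(\alpha,j)$, and call a matching of $W\times W$ \emph{optimal} if it has least weight. No terms cancel in $\det M$ \cite[Prop.~2.1]{FRS}, so $\mathrm{in}_\eta\Phi$ is the signed sum over the optimal matchings, and these depend only on $E$. Their arcs form a bipartite graph on the rows and columns. Its components are the \emph{blocks} of $E$. Let $B_i$ be the square matrix formed by the arcs of block $i$, and $g_i:=\det B_i$. Then
\[
  \mathrm{in}_\eta\Phi\ =\ \pm\prod_i g_i\,.
\]
Each component of the initial graph of~\cite{FRS} is a union of blocks, possibly of several.

We recall two facts about bipartite matchings~\cite{LP}.
\begin{enumerate}
\item[(B1)] In a block, a nonempty proper set of $s$ columns meets at least $s+1$ rows, and likewise with rows and columns exchanged. A matching remains after deleting any one row and any one column.
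\item[(B2)] There are numbers $p_u,q_v$ such that the \emph{cost} $\omega(b):=\eta\cdot(\alpha,j)+p_u+q_v$ of an arc in row $u$ and column $v$ is nonnegative, and is zero for arcs of blocks.
\end{enumerate}
By~\eqref{Eq:reverse}, $\omega(b)+\omega(\bar b)+2\nu$ is the sum of the costs of two mass arcs. This gives a third fact.
\begin{enumerate}
\item[(B3)] If $\nu<0$, the arcs of cost zero have distinct parameters.
\end{enumerate}

Say that an arc leads from the block of its row to the block of its column. A \emph{chain} is a directed walk of arcs that lead between distinct blocks. Let $\dist(i,j)$ be the least cost of a chain from $i$ to $j$. It is finite, as the set $I$ of rows in blocks reachable from $i$ has $|N(I)|\le|I|$, and so $I=W$. The cost of a round trip,
\[
   \kappa_{ij}(\eta)\ :=\ \dist(i,j)+\dist(j,i)\,,
\]
does not depend on $p$ and $q$, since two choices differ by opposite constants on the rows and the columns of each block. By (B1), a simple closed chain extends by arcs of blocks to a matching. This is not optimal, so closed chains have positive cost. For the same reason, an arc of cost zero that leads from a block to itself belongs to that block.

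Scale the rows and columns of $B_i$ by monomials so that the arcs of a spanning tree become constants. By (B2), $B_i$ becomes a matrix of Laurent polynomials on $O_E$. Let $\calN_i$ be the Newton polytope of $g_i$ in the character lattice of $O_E$.

\begin{Lemma}\label{L:crossing}
Let $E$ be an upper face. If $\dim E\le1$, then $O_E$ has no asymptotic critical points. If $\dim E=2$, the curves $g_i=0$ are smooth, and curves $i$ and $j$ cross transversally in $\MV(\calN_i,\calN_j)$ points. These crossings are the asymptotic critical points on $O_E$. At such a crossing no other $g_l$ vanishes, nor does any cofactor of any block.
\end{Lemma}

\begin{proof}
By (B3) and Lemma~\ref{L:Bertini}, a system in which each arc of a block is used at most once is nondegenerate. Suppose that $g_i=dg_i=0$ at some point. As $\dim E\le2$, the proof of Lemma~\ref{L:lift} gives left and right kernel vectors $x,y$ of $B_i$ with $x^T(dB_i)y=0$. Let $I$ and $J$ be their supports. By Lemma~\ref{L:Bertini} for $x^TB_iy$, the block has no arc in $I\times J$. So $I$ and $J$ are proper, and the systems $x^TB_i=0$ and $B_iy=0$ use disjoint arcs. By (B1) they have at least $|I|+|J|+2$ equations in at most $|I|+|J|$ unknowns, a contradiction.

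The same count for one of these systems shows that $B_i$ has a kernel vector with a zero coordinate at only finitely many points. At all other points of $g_i=0$, the corank is one and no cofactor vanishes. Let $\dim E=2$. A general translate of the curve $g_j=0$ meets $g_i=0$ transversally in $\MV(\calN_i,\calN_j)$ points, which avoid the finite sets just described. Translating $B_j$ by a rational point of $O_E$ preserves generality, so this holds without translation.

Finally, a crossing is algebraic over the parameters of its two blocks. Hence determinants and cofactors of other blocks do not vanish there. In the same way, distinct $g_i$ have no common root when $\dim E=1$.
\end{proof}

\subsection{Multiplicities of crossings}

\begin{Definition}\label{D:link}
Let $E$ be a two-dimensional upper face. In the quotient of $\RR^{d+1}$ by the plane parallel to $E$, with its quotient lattice, set
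\[
  C_E:=\{a\mid \eta\cdot a\ge0\}\qquad\text{and}\qquad K_{ij}:=\{a\mid\eta\cdot a\ge\kappa_{ij}(\eta)\}\,,
\]
where the inequalities are imposed for all $\eta$ exposing $E$. Let $\mu_{ij}(E):=\nvol(C_E\smallsetminus K_{ij})$. When $d=2$ this is just $\kappa_{ij}(\eta)$, for the primitive inner normal $\eta$ of $E$. Define
\[
   \Nlink\ :=\ \sum_E\,\sum_{i<j}\mu_{ij}(E)\cdot\MV(\calN_i,\calN_j)\,,
\]
the sum over all such faces and all pairs of their blocks with nonzero mixed volume.
\end{Definition}

\begin{Lemma}\label{L:mult}
If a crossing of blocks $i$ and $j$ is an isolated solution of~\eqref{Eq:CPE} on $X$, its multiplicity is at least $\mu_{ij}(E)$. If $d=2$, it is isolated and its multiplicity equals $\mu_{ij}(E)$.
\end{Lemma}

\begin{proof}
Choose a row $u$ and a column $v$ in block $i$, and $u'$ and $v'$ in block $j$. Index minors of $M$ by their deleted rows and columns. The Desnanot--Jacobi identity is
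\begin{equation}\label{Eq:DJ}
   \pm\,\Phi\cdot\Phi_{uu',vv'}\ =\ \Phi_{u,v}\Phi_{u',v'}-\Phi_{u,v'}\Phi_{u',v}\,.
\end{equation}
Let $\eta$ be any vector exposing $E$. In a matching for one of the first four determinants, the arcs between distinct blocks form closed chains. So its initial form involves only arcs of blocks. It is $\pm\prod g_l$, with $g_i$ or $g_j$ replaced by a cofactor where a deletion was made. A matching for $\Phi_{u,v'}$ contains a chain from $j$ to $i$, and one for $\Phi_{u',v}$ contains a chain from $i$ to $j$.

Divide each of the first four determinants by a monomial of its initial form. They become regular on the affine chart $O_E\times Y$ of $X$, where $Y$ is the toric variety whose monomials are the lattice points of $C_E$. By Lemma~\ref{L:crossing}, near the crossing~\eqref{Eq:DJ} reads
\[
    \text{unit}\cdot\Phi\ =\ \sigma\tau-\psi\,,
\]
where $\sigma$ and $\tau$ restrict to local coordinates on $O_E$ centered at the crossing. The three products in~\eqref{Eq:DJ} use the same rows and columns, so their weights and their costs differ by the same constant. Thus the exponents of $\psi$ lie over $K_{ij}$.

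The monomials of $\psi$ generate an ideal $\mathfrak a$ that vanishes on $O_E$ and is preserved by each $\partial_l$. We may assume that $\partial_1$ and $\partial_2$ span the tangent space of $O_E$. The equations $\partial_l(\sigma\tau-\psi)=0$ for $l=1,2$ are then equivalent to $\sigma=\psi_1$ and $\tau=\psi_2$, with $\psi_1,\psi_2\in\mathfrak a$. By the implicit function theorem they define a germ that projects isomorphically to the germ of $Y$ at its fixed point. On it, the other $d-1$ equations lie in $\mathfrak a$. If the solution is isolated, its multiplicity is at least the Hilbert--Samuel multiplicity of the monomial ideal $\mathfrak a$ on $Y$. That is the normalized volume of the complement in $C_E$ of the Newton polyhedron of $\mathfrak a$~\cite{KK}, which is at least $\mu_{ij}(E)$.

Now let $d=2$, so that $Y$ is a line with coordinate $\rho$, and let $\eta$ be primitive. We claim that $\psi$ is $\rho^{\kappa_{ij}(\eta)}$ times a unit. Add $\dist(j,l)-\dist(j,l')$ to the cost of each arc from block $l$ to block $l'$. This is another choice in (B2), and for it the matchings of $\Phi_{u,v'}$ whose cost was $\dist(j,i)$ have cost zero. By (B3), their arcs and the arcs of blocks have distinct parameters.

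Evaluate the signed sum of these matchings at the crossing. The result is a polynomial in the parameters of arcs between blocks, whose coefficients are algebraic over the parameters of the blocks. Take a cheapest chain from $j$ to $i$. The coefficient of the product of its parameters is a monomial, times a cofactor of each block that it visits, times the determinant of each other block. This is nonzero by Lemma~\ref{L:crossing}, so the sum is nonzero. The same holds for $\Phi_{u',v}$, which proves the claim. On the germ above $\sigma\tau\in\mathfrak a^2$, so the last equation $\sigma\tau-\psi$ vanishes to order exactly $\kappa_{ij}(\eta)$.
\end{proof}

\begin{Theorem}\label{Th:link}
Let $\Gamma$ be a connected $\ZZ^d$-periodic graph.
\begin{enumerate}
\item[$(i)$] If $d\le3$ and $\Gamma$ is proper, then $\cpdeg(\Gamma)\le\nvol(A)-\iota\Nvert-\Nlink$, and $\Nlink\ge\iota\Ndisc$.
\item[$(ii)$] If $d\le2$ and $A$ has no vertical faces, then $\Gamma$ is proper and $\cpdeg(\Gamma)=\nvol(A)-\Nlink$.
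\end{enumerate}
\end{Theorem}

\begin{proof}
The bound in $(i)$ follows from Lemmas~\ref{L:crossing} and~\ref{L:mult}, as upper faces are not vertical. A mass arc in a matching may be replaced by a potential arc, so every facet other than the base is vertical or upper. In $(ii)$, every proper face other than the base is therefore upper. The two lemmas then find all asymptotic critical points and show that they are isolated. A curve of solutions would meet the boundary, so $\Gamma$ is proper, and $(ii)$ follows.

It remains to compare with $\Ndisc$. Measure volumes in $\ZZ^{d+1}$ instead of $\ZZ\calA$, which absorbs the factor $\iota$. By~\cite[Def.~5.3]{FRS}, an oblique two-dimensional face $E$ then contributes $\nvol(C_E\smallsetminus K)$ times the sum of the mixed volumes over pairs of components of its initial graph. Here $K$ is $C_E$ plus the convex hull of the image of $\calA\smallsetminus E$, with $E$ placed at the origin.

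Let $E$ be upper. A cheapest round trip between blocks $i$ and $j$ contains a simple closed chain. This extends to a matching, which gives a point of $\calA\smallsetminus E$ with $\eta\cdot a\le\kappa_{ij}(\eta)$. Hence $K_{ij}\subset K$. As components are unions of blocks and mixed volume is additive, $E$ contributes at least as much to $\Nlink$.

If $E$ is not upper, then $d=3$ and $E$ is the intersection of the base with a vertical facet. Suppose that the initial form of $E$ has a singular zero. Translating $\lambda$ shows that the initial form of that facet has a singular zero in $z$ for every rational $\lambda$. This contradicts properness, so $E$ contributes nothing to $\Ndisc$.
\end{proof}

\begin{Example}
The graph of~\cite[Ex.~5.1 and~5.6]{FRS} has $\nvol(A)=54$, $\Nvert=8$, and $\Ndisc=4$. Its facets $F$ and $G$, exposed by $(-2,-1,-1)$ and $(-1,1,-1)$, each have two blocks, on $\{u,v\}$ and on $\{w\}$, and one crossing. The arcs between the blocks are in positions $(u,w)$, $(v,w)$, $(w,u)$, and $(w,v)$. We may take their costs to be $1,2,1,0$ for $F$ and $1,1,1,1$ for $G$. So $\kappa=1$ for $F$ and $\kappa=2$ for $G$, which explains the multiplicities computed there. With the reflected facets we get $54-8-6=40$, the critical point degree.
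\end{Example}

\begin{Example}
Let $\Gamma$ be the slab $\ZZ^2\times\{1,\dots,n\}$ in the cubic lattice. Then $A$ is the $n$th dilate of the pyramid with vertices $(\pm1,0,0)$, $(0,\pm1,0)$, and $(0,0,1)$, so $\nvol(A)=4n^3$. On each of the four upper facets the blocks are the $n$ layers, and each $\calN_i$ is a unit triangle. Thus $\Ndisc=4\binom n2$. An arc between adjacent layers has cost $1$, so $\kappa_{ij}=2|i-j|$ and
\[
   \cpdeg(\Gamma)\ =\ 4n^3-8\sum_{i<j}(j-i)\ =\ \frac{8n^3+4n}{3}\,.
\]
\end{Example}

\begin{Example}
The improvement is also strict for $d=3$. Take two copies of the cubic lattice, with $W=\{u,v\}$, and add the edges $u\sim\alpha+v$ for $\alpha\in\{0,1,2,3\}^3$. Then $A$ is a pyramid of height two over $[-3,3]^3$. We have $\Nvert=\Ndisc=0$, so~\eqref{Eq:FRS} gives $\nvol(A)=2592$. Upper faces containing the apex have no asymptotic critical points, as $\lambda$ occurs in their initial forms only in the term $m_um_v\lambda^2$.

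Each of the six square faces has two blocks, the two off-diagonal entries, and they cross $18$ times. Consider the face $\alpha_1=3$ and put $\rho=z_1^{-1}$ and $s=\rho\lambda$. The cone $C_E$ is spanned by the exponents of $\rho$ and $\rho s^2$. These are also the vertices of $K_{12}$, so $\mu_{12}=2$. The part of $\psi$ on the bounded edge of $K_{12}$ is $\rho\,Q(s)$, where $Q$ is a quadratic with distinct nonzero roots. The last two equations in the proof of Lemma~\ref{L:mult} have leading forms $\rho\,Q$ and $\rho(Q+sQ')$, which have no common root. So each crossing is isolated, of multiplicity two. Hence $\Gamma$ is proper and $\cpdeg(\Gamma)=2592-6\cdot18\cdot2=2376$.
\end{Example}

\begin{Example}\label{Ex:triangle}
Section~\ref{S:faces} shows that the repetition of edge weights costs no solutions along any face of $f$. The singular points are sensitive to it. Join three copies of the cubic lattice by a triangle of edges in each cell, so that
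\[
   M\ =\ \begin{pmatrix}M_{11}&e_3&e_2\\ e_3&M_{22}&e_1\\ e_2&e_1&M_{33}\end{pmatrix}.
\]
This has rank one along the curve where $M_{ii}=e_1e_2e_3/e_i^2$ for $i=1,2,3$. If the six off-diagonal entries were independent, the rank would never be one. A combinatorial count of $\Sing$ when $d=3$ must therefore take account of the symmetry $M(z,\lambda)^T=M(z^{-1},\lambda)$. We leave this open.
\end{Example}

\end{document}
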